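# Short cycles, fully simple maps, and triangulated surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We enumerate exactly, in every genus, maps whose short cycles are constrained. We show that the generating series of maps of genus $g$ whose length spectrum is prescribed up to a given length is a rational function of finitely many generating series of fully simple maps. It is therefore computed from the topological recursion. Short contractible cycles are then removed by tuning the face weights until the first free cumulants are those of the semicircle law. It follows that the generating series of rooted simplicial triangulations of genus $g$ is a rational function of Tutte's parameter for the sphere. Similar statements hold for flag triangulations, polyhedral maps and maps with simple faces. With arbitrary weights on faces of bounded degree, maps of given genus and girth have an algebraic generating series, and so do maps of given genus whose faces are all simple.

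## 1. Introduction

A map is a closed oriented surface glued from polygons. When the gluing is unrestricted, maps can be counted in every genus: their generating series are algebraic [1] and obey the topological recursion [14]. An unrestricted gluing of triangles is, however, rarely a triangulation in the sense of topology. It has loops and multiple edges, and its faces touch themselves. On the sphere, Tutte eliminated these defects [21, 22]. A short cycle bounds a disk, so it can be removed by a substitution in the generating series.

In positive genus a short cycle may go around a handle. Such cycles need not bound anything, they cross each other, and they come in arbitrarily long parallel families. The study of restricted maps in positive genus goes back to Brown [9] and to Walsh and Lehman [23]. For simplicial triangulations and polyhedral maps, asymptotic counts were obtained by proving that short non-contractible cycles are rare [2, 13, 15]. The closest exact results constrain only the universal cover. These are due to Fusy and Lévêque for the torus [16], and to Budd for maps with even faces in all genera [10]. The projective plane was treated by Gao and Wang [17]. As far as we know, it was open whether even the generating series of triangulated tori is algebraic.

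Borot and Garcia-Failde [6] start from the same difficulty. They point to maps with only simple faces, and then study an intermediate class, the *fully simple* maps, in which only the boundary faces must be simple and disjoint. These maps are governed by free cumulants and by the topological recursion with $x$ and $y$ exchanged [5, 6, 11]. We show that the intermediate problem contains the original one. The starting observation is that cutting a map along any subgraph produces fully simple maps.

We use the following vocabulary.

| term | meaning |
|---|---|
| girth | length of a shortest cycle |
| essential girth | girth of the lift to the universal cover |
| edge-width | length of a shortest non-contractible cycle |
| face-width | least number of vertices on a non-contractible curve avoiding the edges |
| simple face | face whose contour visits no vertex twice |
| simplicial triangulation | triangulation without loops or multiple edges |
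| flag triangulation | simplicial, and every 3-cycle bounds a face |
| polyhedral map | all faces simple, and two faces meet in nothing, a vertex or an edge |

Throughout, inner faces have degree at most $D$, and a face of degree $j$ has weight $t_j$. We write $H^{[g]}_{b_1,\ldots,b_n}$ for the generating series of fully simple maps of genus $g$ with boundaries of lengths $b_1,\ldots,b_n$. The superscript is omitted when $g=0$.

### 1.1. Length spectra via fully simple maps

Let $M$ be a map of genus $g\geq 1$. A free homotopy class $\alpha$ of oriented closed curves is *primitive* if it is non-trivial and not a proper power. Let $\ell(\alpha)$ be the length of a shortest closed walk in $\alpha$. The *$K$-spectrum* of $M$ is the set of primitive classes with $\ell(\alpha)\leq K$, together with their lengths, up to orientation-preserving homeomorphism. It is empty exactly when the edge-width exceeds $K$.

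For a set $\mathcal A$ of $K$-spectra, let
$$\mathcal F^{[g]}_{\mathcal A}=\sum_{M}\frac{1}{|\mathrm{Aut}\,M|}\prod_{f}t_{\deg f},$$
where the sum runs over maps of genus $g$ with spectrum in $\mathcal A$. The series of rooted maps is $\sum_j jt_j\,\partial_{t_j}\mathcal F^{[g]}_{\mathcal A}$.

**Theorem 1.1.** *For $g,K\geq1$ there are finitely many $K$-spectra in genus $g$. For every set $\mathcal A$ of them, each $\partial_{t_j}\mathcal F^{[g]}_{\mathcal A}$ is a rational function, with rational coefficients, of finitely many series $H^{[h]}_{b_1,\ldots,b_n}$. The denominator has non-zero constant term. In particular these series are algebraic. The same holds for bicoloured maps, with the bicoloured fully simple series.*

Bicoloured means that the vertices are properly coloured black and white.

### 1.2. Girth and free cumulants

The disk series $H_j$ are the free cumulants of the one-matrix model [6]. The semicircle law has $H_j=\delta_{j,2}$.

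**Theorem 1.2.** *Let $d\leq D$. The equations*
$$H_j=\delta_{j,2},\qquad 1\leq j<d, \tag{1.1}$$
*determine $t_1,\ldots,t_{d-1}$ as algebraic power series in $t_d,\ldots,t_D$ without constant term. After this substitution, $\mathcal F^{[g]}_{\mathcal A}$ counts maps of essential girth at least $d$ with spectrum in $\mathcal A$. In particular, rooted maps of genus $g$ and girth at least $d$ have an algebraic generating series in $t_d,\ldots,t_D$.*

### 1.3. Application: triangulated surfaces and maps with simple faces

**Theorem 1.3.** *In every genus $g\geq1$, the generating series of rooted maps in each of the following classes belongs to $\mathbb Q(U)$, where $U=x+O(x^2)$ solves the indicated equation.*

| class | $x$ marks | equation |
|---|---|---|
| simplicial triangulations | pairs of triangles | $U=x(1+U)^4$ |
| flag triangulations | pairs of triangles | $x=U(1-U)^2$ |
| maps with simple faces | edges | $U=x(1+U)^3$ |
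| polyhedral maps | edges | $x=U(1-U)$ |

Thus the number of rooted triangulated surfaces of fixed genus satisfies a linear recurrence with polynomial coefficients. For the class singled out in [6] we can also control the face degrees.

**Theorem 1.4.** *For $g\geq1$ and $k\geq2$, rooted maps of genus $g$ with simple faces and face-width at least $k$ have an algebraic generating series in $t_1,\ldots,t_D$.*

### 1.4. Method

We attach to each fully simple map a *type*, which records its short geodesics. We then cut along a leftmost geodesic, and show that this either simplifies the map or leads to a linear equation.

Several ingredients have well-known ancestors. Replacing a subgraph by another of the same type is a standard idea in graph algorithms [4]. Summing over curves and cutting follows Mirzakhani [19]. Leftmost geodesics are a basic tool in the work of Bouttier, Guitter and Miermont [7, 8]. The substitution of Section 5 is that of [7, 10], and the planar girth problem was solved in [3]. The new point is the treatment of non-contractible cycles in Sections 3 and 4.

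The number of types grows quickly, and we do not obtain compact formulas in general. Section 8 gives one in the simplest case. Non-orientable surfaces are not treated.

# Part 1. Combinatorics

## 2. Objects of study

Everything in this part holds verbatim for bicoloured maps, provided the colours of the vertices are added to the frames and patterns defined below.

### 2.1. Generating series

Boundary faces are labelled and rooted, and carry no weight. Let $F^{[g]}_{b_1,\ldots,b_n}$ be the series of *ordinary* maps, whose boundaries are unrestricted, and put $F_0=1$. A map is fully simple if all corners of its boundary faces lie at distinct vertices. The series $H_2$ includes the map with a single edge.

Let $R,S\in\mathbb Q[[\mathbf t]]$ be the solution of
$$S=\sum_j t_j\,[\zeta^0]\,x(\zeta)^{j-1},\qquad R=1+\sum_j t_j\,[\zeta^1]\,x(\zeta)^{j-1},\qquad x(\zeta)=\zeta^{-1}+S+R\zeta. \tag{2.1}$$
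Let $\mathcal R$ be the ring of quotients of elements of $\mathbb Q[\mathbf t,R,S]$ by elements with non-zero constant term. It consists of algebraic power series and is stable under each $\partial_{t_j}$.

The series $W(x)=\sum_b F_bx^{-b-1}$, evaluated at $x(\zeta)$, is the part of $x(\zeta)-\sum_jt_jx(\zeta)^{j-1}$ with positive powers of $\zeta$ [14, Chapter 3]. By [6, Proposition 1.1],
$$x=\frac1{W(x)}+\sum_{j\geq1}H_j\,W(x)^{j-1}. \tag{2.2}$$

We use the following known result.

**Theorem 2.1** ([14, Chapter 3], [12]). *For $n\geq1$, every $F^{[g]}_{b_1,\ldots,b_n}$ belongs to $\mathcal R$. The same holds for bicoloured maps, for which the odd weights and $S$ vanish.*

Indeed, the topological recursion only divides by $\sqrt R$ and by the values of $\mathrm dW/\mathrm d\zeta=1+O(\mathbf t)$ at $\zeta=\pm R^{-1/2}$, and its outcome is invariant under $\sqrt R\mapsto-\sqrt R$. For bicoloured maps of positive genus, the case $n=1$ is the rationality theorem of Chapuy and Fang [12], specialized to bounded degrees. Further boundaries are created by the derivatives $\partial_{t_b}$.

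### 2.2. Pieces and patterns

Removing the open boundary faces from a fully simple map leaves a compact surface $\Sigma$ with a cell decomposition. The only exception is the map with a single edge, which we discard. We call the resulting objects *pieces*. Each piece has at least one face.

The *frame* of a piece is $\mathsf f=(g;b_1,\ldots,b_n)$. The series $P_{\mathsf f}$ of pieces with this frame is $H^{[g]}_{b_1,\ldots,b_n}$, except that $P_{(0;2)}=H_2-1$. The *size* of the frame is $(g,n,b_1+\cdots+b_n)$. Sizes are well-ordered lexicographically, and each size has finitely many frames.

Let $\Gamma$ be a subgraph, without isolated vertices, of a closed map or of a piece. In the second case we assume that $\Gamma$ contains $\partial\Sigma$. Suppose that some walks in $\Gamma$ are marked, so that each component of $\Gamma$ carries a marked oriented edge. Boundary roots count as marks.

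Cut along $\Gamma$. Each corner of $\Gamma$ gives its own boundary vertex, so the result is a family of pieces. The *pattern* is the surface together with the marked graph $\Gamma$, up to orientation-preserving homeomorphism. It is determined by the marks, the rotation system of $\Gamma$, the grouping of its contours into regions, and the genera of these regions. Hence a given surface has finitely many patterns with boundedly many edges and marks.

The marks leave $\Gamma$ without automorphisms. So, once the boundaries of the regions are labelled and rooted, *maps with a marked subgraph of a given pattern are in weight-preserving bijection with tuples of pieces of prescribed frames.*

**Lemma 2.2.** *Let $\Sigma$ have genus $g$ and $n\geq1$ boundary circles. Let $\Sigma'$ be a connected compact subsurface of its interior, of topology $(g',n')$, and suppose that no complementary component is a disk. Then $(g',n')\leq(g,n)$ lexicographically. Equality holds only if the complement consists of $n$ collars, one along each boundary circle.*

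**Proof.** We have $g'\leq g$. If $g'=g$, each complementary component is planar and is attached along a single circle. It is not a disk, so it contains a boundary circle of $\Sigma$. Hence $n'\leq n$, and equality forces each component to contain exactly one boundary circle. $\square$

The lemma applies to a slightly shrunk region of a pattern whenever each component of $\Gamma$ contains a boundary circle or a non-contractible cycle. In the equality case we call the piece *full*. The graph $\Gamma$ then lies in the collars.

**Lemma 2.3.** *Every $P_{\mathsf f}$ belongs to $\mathcal R$.*

**Proof.** Cut an ordinary map of frame $\mathsf f$ along the contours of its boundary faces. We regard these faces as containing holes, so that Lemma 2.2 applies. The resulting pieces have total boundary length at most $\sum_i b_i$. So none has a size greater than that of $\mathsf f$.

If one piece has the same size, it is the only piece, and every edge of $\Gamma$ separates it from a boundary face. In each collar, $\Gamma$ is then a connected plane graph with two faces and no bridge, that is, a cycle. So the map is fully simple.

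Therefore $F^{[g]}_{b_1,\ldots,b_n}$ equals $P_{\mathsf f}$ plus a polynomial in series $P_{\mathsf f'}$ of smaller size. We conclude by induction and Theorem 2.1. $\square$

### 2.3. Leftmost geodesics

A *class* of a piece is one of the following:

- a *path class*, that is, a homotopy class of paths with fixed ends at boundary vertices;
- a *closed class*, that is, a primitive free homotopy class of oriented closed curves.

A closed map has only closed classes. A *geodesic* is a walk of minimal length $\ell(\alpha)$ in its class $\alpha$. Closed geodesics are taken up to a change of starting point. A class has finitely many geodesics.

Let $\alpha$ be a class of a piece. If it is a path class, let $\hat\Sigma$ be the universal cover, with a fixed lift of the starting vertex. If it is closed, let $\hat\Sigma$ be the annular cover with fundamental group generated by $\alpha$. In the free group $\pi_1(\Sigma)$ a primitive element generates its own centralizer. So in both cases a geodesic $c$ has a well-defined lift $\hat c$, which winds once in the closed case.

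View $\hat c$ as an integer 1-chain, and let $\|z\|$ be the sum of the absolute values of the coefficients of a chain $z$. A chain $z$ homologous to $\hat c$ splits, without cancellation, into simple cycles and, for a path class, one simple path. A simple cycle in an annulus winds at most once. Hence
$$\|z\|\geq\ell(\alpha),\quad\text{with equality only if $z$ is a simple path or cycle lifting a geodesic.} \tag{2.3}$$

In particular $\hat c$ is simple, and it divides the faces of $\hat\Sigma$ into those on its left and those on its right. For two geodesics we have $\hat c-\hat c'=\partial\theta$, where the finite chain $\theta$ is the indicator of the faces left of $\hat c$ minus that of the faces left of $\hat c'$. Write $c\preceq c'$ if $\theta\geq0$.

**Lemma 2.4.** *Each class of a piece has a greatest geodesic, called leftmost. A geodesic $c$ fails to be leftmost if and only if the lift of another geodesic has an edge outside $\hat c$ which borders a face on the left of $\hat c$.*

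**Proof.** Split $\theta=\theta_+-\theta_-$ into positive and negative parts. Put $z_1=\hat c-\partial\theta_+$ and $z_2=\hat c+\partial\theta_-$. Then $z_1+z_2=\hat c+\hat c'$. On each edge, the coefficients of $z_1$ and $z_2$ lie between those of $\hat c$ and $\hat c'$. So $\|z_1\|+\|z_2\|\leq2\ell(\alpha)$, and by (2.3) the chain $z_1$ lifts a geodesic. This geodesic lies above both $c$ and $c'$, which proves the first claim.

If $\theta_+\neq0$, its boundary lies in $\hat c\cup\hat c'$ but not in $\hat c$ alone. This gives an edge as stated. Conversely, such an edge of $\hat c'$ has a non-zero coefficient in $\partial\theta$, and its incident faces are all left of $\hat c$. So $\theta=1$ on one of them. $\square$

## 3. Types of fully simple maps

Fix $K$ from now on. A class is *short* if its length is at most $K$.

**Definition 3.1.** The *type* of a piece consists of its frame, its short classes with their lengths, and the set of walks in $\partial\Sigma$ that are leftmost geodesics of short classes. These data are taken up to orientation-preserving homeomorphisms respecting the labelled, rooted boundary.

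Call a class *rigid* if it has a unique geodesic and this geodesic lies in $\partial\Sigma$. A geodesic is unique if and only if both it and its reverse are leftmost. So the type determines the rigid short classes and their geodesics.

### 3.1. Replacing pieces

**Lemma 3.2.** *Let $M$ and $M'$ be obtained by filling one pattern with pieces of the same types. There is a homeomorphism $\varphi:M\to M'$, equal to the identity on $\Gamma$, which matches the short classes and their lengths. If $M$ is a piece, a walk in $\Gamma$ is the leftmost geodesic of a short class in $M$ if and only if it is so in $M'$.*

*In particular $M$ and $M'$ have the same type, or the same $K$-spectrum if they are closed.*

**Proof.** Obtain $\varphi$ by gluing the homeomorphisms between the pieces. A geodesic of a short class $\alpha$ of $M$ either is a closed walk inside one piece, or splits at its visits to $\Gamma$ into walks between boundary vertices of pieces. Each of these *segments* is a geodesic of a short class of its piece. Replacing each segment by any geodesic of the image class gives a walk of the same length in $\varphi(\alpha)$. By symmetry $\ell(\varphi(\alpha))=\ell(\alpha)$, and the new walk is a geodesic.

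Now let $c\subset\Gamma$ be a geodesic of a short class which is not leftmost in $M$. By Lemma 2.4 another geodesic has a segment $s$ whose lift is not contained in $\hat c$ and lies in a lifted piece $Q$ on the left of $\hat c$. Let $Q'$ be the corresponding lifted piece for $M'$.

If the class of $s$ in its piece is rigid, then $s$ is replaced by itself.

Otherwise the image class is not rigid. It then has a geodesic using an inner edge, or two distinct geodesics in the boundary. In the latter case their lifts to $Q'$ cannot both lie in $\hat c$. Indeed, homotopic non-backtracking walks in $\hat c$ coincide, and each edge of $\hat c$ has only one left side.

In all cases $s$ can be replaced by a segment whose lift is not contained in $\hat c$. By Lemma 2.4, $c$ is not leftmost in $M'$. The converse is symmetric. $\square$

### 3.2. Finiteness

Bounds of the following kind are classical for simple curves [18].

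**Lemma 3.3.** *Each frame has finitely many types.*

**Proof.** We first bound the number of short classes in terms of the frame and $K$, by induction on $(g,n)$.

Call a class *peripheral* if it has a representative in $\partial\Sigma$. There are at most $2n$ peripheral closed classes, and a disk has boundedly many classes. In other cases, consider a short peripheral path class along the $i$-th boundary. Complete a geodesic by fewer than $b_i$ boundary edges, to get a closed walk in the annular cover of this boundary. This walk splits into at most $K+b_i$ simple cycles, so its winding number is bounded. Thus there are boundedly many short peripheral classes.

If some short class is not peripheral, cut along $\partial\Sigma$ and one of its geodesics. No piece is full, since the geodesic would then lie in a collar. Finitely many patterns can occur, and the induction hypothesis applies to their pieces. Every short class is a short closed class of a piece, or a concatenation of at most $K$ short path classes of pieces. This gives the bound.

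Now mark one geodesic in each short class. Together with $\partial\Sigma$, these geodesics form one of finitely many patterns. The pattern and the finite list of leftmost boundary walks determine the type. $\square$

### 3.3. Cutting along a leftmost geodesic

A short class is *active* if its leftmost geodesic is not contained in $\partial\Sigma$. A piece without active classes is *inert*. Both properties can be read from the type.

In an inert piece, the short classes are exactly those with a boundary representative of length at most $K$. Their lengths and leftmost geodesics are found within $\partial\Sigma$. Hence *each frame has at most one inert type.*

**Proposition 3.4.** *Let $c$ be the leftmost geodesic of an active class of minimal length in a piece $M$. Cut $M$ along $\partial\Sigma\cup c$. No resulting piece has a size greater than that of $M$. At most one has the same size, and in that case it is not the only piece.*

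**Proof.** Write $\ell$ for the length of $c$. Pieces that are not full are smaller by Lemma 2.2, so assume that there is a full piece.

*Closed classes.* The walk $c$ lies in the collar of a boundary $\partial_i$ and is homotopic to it, up to orientation. So $\ell\leq b_i$. The collar lifts homeomorphically to $\hat\Sigma$, so $c$ is a simple cycle. It is not a boundary circle, so there are faces on both of its sides.

If $\Sigma$ is not an annulus, there is only one full piece. Its boundary is that of $\Sigma$ with $\partial_i$ replaced by $c$, and the claim follows.

If $\Sigma$ is an annulus, then $\ell\leq\min(b_1,b_2)$, and the full pieces have boundary lengths $(b_1,\ell)$ or $(\ell,b_2)$. Two of them could have the size of $M$ only if $\ell=b_1=b_2$. But then the boundary on the left of $c$ would be a greater geodesic.

*Path classes.* Suppose that $c$ met $\partial\Sigma$ at an intermediate vertex. It would split into two shorter walks, each leftmost in its class. By minimality both would lie in $\partial\Sigma$, which is impossible. So $c$ meets $\partial\Sigma$ only at its ends.

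If $\Sigma$ is a disk, $c$ divides the boundary into arcs of lengths $p_1,p_2\geq\ell$. The two pieces have perimeters $p_i+\ell\leq p_1+p_2$. Equality for both would make the left arc a greater geodesic.

If $\Sigma$ is not a disk, $c$ lies in the collar of some $\partial_i$. There is one full piece $Q$, and the other pieces are disks. It remains to show that there is another piece, and that the $i$-th boundary of $Q$ has length at most $b_i$. This requires an argument, because $c$ may wind many times and cross itself.

Work in the universal cover. The collar lifts to a strip with boundary line $\lambda$ and deck transformation $T$. The simple path $\hat c$ and a segment $\beta$ of $\lambda$ bound a disk. Let $A$ be its set of faces. It is not empty, and none of its faces lies over $Q$, because the lifts of $Q$ are not compact. In particular there is another piece.

For a finite set $B$ of faces, let $\partial B$ be the set of edges with exactly one side in $B$, and put
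$$e(B)=|\partial B|-2\,|\partial B\cap\lambda|.$$
The first term is submodular and the second is additive. Hence
$$e(B\cup B')+e(B\cap B')\leq e(B)+e(B').$$

Let $B\subseteq A$. Pushing $\beta$ across $B$ gives a chain of norm $|\beta|+e(B)$, homologous to $\hat c$. For $B=A$ this chain is $\hat c$ itself. By (2.3), $e(B)\geq e(A)$. For every finite set $B$ we deduce
$$e(A\cup B)\leq e(B)+e(A)-e(A\cap B)\leq e(B).$$
The same holds for the translates of $A$, so
$$e(A\cup TA\cup\cdots\cup T^{m-1}A)\leq0\qquad\text{for all }m. \tag{3.1}$$

Let $A_\infty=\bigcup_{j\in\mathbb Z}T^jA$. Let $p$ and $q$ be the numbers of $T$-orbits of edges of $\partial A_\infty$ off $\lambda$ and on $\lambda$, respectively. The left side of (3.1) is $m(p-q)+O(1)$. Therefore $p\leq q$.

The $i$-th boundary of $Q$ uses at most $b_i-q$ edges of $\partial_i$. Each of its other edges lifts to an edge of $\hat c$ which has $A$ on one side and a lift of $Q$ on the other. So there are at most $p$ such edges. The total is at most $b_i-q+p\leq b_i$. $\square$

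## 4. Generating series of types

Let $P_\tau$ be the generating series of pieces of type $\tau$. Let $\mathcal H$ be the ring of quotients of rational polynomials in the series $P_{\mathsf f}$ by such polynomials with non-zero constant term. By Lemma 2.3, $\mathcal H\subseteq\mathcal R$.

**Proposition 4.1.** *Every $P_\tau$ belongs to $\mathcal H$.*

**Proof.** We use induction on the size. Fix a size. By Lemma 3.3 it has finitely many types.

Suppose that $\tau$ is not inert. In a piece of type $\tau$, choose an active class of minimal length. If it is closed, choose also a starting point on its leftmost geodesic. The number $m_\tau\geq1$ of choices depends only on $\tau$.

Mark the leftmost geodesic $c$ and cut along $\partial\Sigma\cup c$. This gives a pattern $\pi$ from a finite list, filled with pieces of types $\tau_1,\ldots,\tau_r$. Conversely, take any filling of such a pattern. By Lemma 3.2, the data $(\pi,\tau_1,\ldots,\tau_r)$ alone decide whether the result has type $\tau$, and whether $c$ is the leftmost geodesic of an active class of minimal length. Summing over the data for which both hold,
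$$m_\tau P_\tau=\sum_{(\pi,\tau_1,\ldots,\tau_r)}P_{\tau_1}\cdots P_{\tau_r}. \tag{4.1}$$

By Proposition 3.4, each product contains at most one factor of the current size, and its other factors are of smaller size. If it contains such a factor, it contains another one. That other factor has no constant term, since every piece has a face.

For the inert type $\tau_0$ of a frame $\mathsf f$ we use
$$P_{\tau_0}=P_{\mathsf f}-\sum_{\tau\neq\tau_0}P_\tau, \tag{4.2}$$
and substitute (4.1) in the right side.

The vector $y$ of all $P_\tau$ of the current size therefore satisfies a finite system $y=Ly+v$. The entries of $L$ and $v$ are in $\mathcal H$ by induction, and $L$ has no constant term. So $\det(1-L)$ is a unit of $\mathcal H$, and $y$ has entries in $\mathcal H$. $\square$

**Proof of Theorem 1.1.** The series $j\,\partial_{t_j}\mathcal F^{[g]}_{\mathcal A}$ counts maps with a marked, rooted, unweighted face of degree $j$. Cut along the contour of this face. There are finitely many patterns. One region is the marked polygon, and the others are filled by arbitrary pieces.

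By Lemma 3.2 the spectrum is a function of the pattern and of the types of the pieces. Hence there are finitely many spectra, and $j\,\partial_{t_j}\mathcal F^{[g]}_{\mathcal A}$ is a polynomial in the $P_\tau$. It belongs to $\mathcal H\subseteq\mathcal R$. $\square$

## 5. Contractible cycles

In this section $M$ is either a closed map of positive genus or a disk piece of perimeter greater than $d$. Let $\tilde M$ be its universal cover. We call $M$ *$d$-irreducible* if $\tilde M$ has girth at least $d$ and each $d$-cycle of $\tilde M$ is the contour of a face. A *filling* is a disk piece of perimeter $d$ and girth $d$.

**Proposition 5.1.** *Inserting a filling in each face of degree $d$ is a bijection from $d$-irreducible maps, together with a choice of fillings, to maps of essential girth at least $d$. It preserves the length of every closed class.*

**Proof.** Let $\tilde M$ have girth at least $d$. For a finite non-empty set $A$ of faces, $\partial A$ is an edge-disjoint union of cycles. So $|\partial A|\geq d$, and equality forces $A$ to be the inside of a $d$-cycle. We then call $A$ a *$d$-disk*.

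If two $d$-disks $A$ and $B$ share a face, then
$$|\partial(A\cup B)|\leq 2d-|\partial(A\cap B)|\leq d,$$
so their union is a $d$-disk. There are finitely many $d$-disks up to deck transformations. Hence each lies in a unique maximal one, and distinct maximal ones share no face. A non-trivial deck transformation preserves no finite non-empty set of faces. So the interiors of the maximal $d$-disks project injectively to $M$. Erasing these interiors gives a $d$-irreducible map, from which $M$ is recovered by inserting fillings.

Conversely, fill a $d$-irreducible map $M_0$. Let $A$ be a finite non-empty set of faces in the cover of the filled map. If $A$ shares a face with a lifted filling $B$, then $|\partial(A\cap B)|\geq d$. Therefore $|\partial(A\cup B)|\leq|\partial A|$. Absorbing in turn all fillings that meet $A$, we reach a union $A'$ of faces of $\tilde M_0$ with
$$d\leq|\partial A'|\leq|\partial A|.$$
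So the essential girth is at least $d$. If $|\partial A|=d$, then $A'$ is a single face of $\tilde M_0$. The maximal $d$-disks are thus exactly the lifted fillings, and the two constructions are inverse to each other.

Finally, an inner path between two boundary vertices of a filling forms a cycle with either boundary arc. This cycle has length at least $d$, so the path is at least as long as the other arc. Any closed walk can therefore be pushed out of the fillings without increasing its length. $\square$

**Proof of Theorem 1.2.** A disk piece of perimeter $j$ with a single face has a face of degree at least $j$, with equality only for the polygon. So the Jacobian of $(H_1,\ldots,H_d)$ with respect to $(t_1,\ldots,t_d)$ is unitriangular at the origin. Hence (1.1) has a unique solution, which is algebraic. The same is true if we add the equation
$$H_d-\delta_{d,2}=z \tag{5.1}$$
and solve also for $t_d$.

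We show by induction on $d$ that (1.1) imposes essential girth at least $d$, both for closed maps with spectrum in $\mathcal A$ and for disk pieces of perimeter at least $d$. For $d=1$ there is nothing to prove.

Assume the statement for $d$. Under (1.1), the series $H_d-\delta_{d,2}$ counts fillings. By Proposition 5.1, *the substitution defined by (1.1) and (5.1) gives the series of $d$-irreducible maps, with weight $z$ per face of degree $d$.* Setting $z=0$ imposes essential girth at least $d+1$, and completes the induction.

A map has girth at least $d$ exactly when its essential girth and its edge-width are both at least $d$. So we take $K=d-1$ and the empty spectrum. (For $d=1$, let $\mathcal A$ consist of all spectra.) The rooted series is algebraic by the chain rule and Theorem 1.1. $\square$

# Part 2. Applications

## 6. Triangulated surfaces and polyhedral maps

In this section we prove Theorem 1.3. Elements of $\mathcal R$ have denominators with non-zero constant term, so the substitutions below are legitimate.

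### 6.1. Triangulations

Take $D=3$ and put $a=t_3R^2$. Then $W=\zeta-a\zeta^2$, and (2.2) gives
$$H_1=S-a,\qquad H_2=R-a^2,\qquad H_3=Ra-2a^3.$$
The equations $H_1=0$ and $H_2=1$ become $S=a$ and $R=1+a^2$. Hence
$$t_3=\frac{a}{(1+a^2)^2},\qquad H_3=a(1-a^2).$$
By (2.1), $t_1$ and $t_2$ are also rational in $a$. Every element of $\mathcal R$ therefore specializes to an element of $\mathbb Q(a)$, and so does $\frac{\mathrm d}{\mathrm da}\mathcal F^{[g]}_{\mathcal A}$.

Simplicial triangulations are those of girth at least 3, with weight $t_3$ per triangle. Flag triangulations are those which are 3-irreducible and have edge-width at least 4, with weight $z=H_3$ per triangle. By Section 5, both rooted series lie in $\mathbb Q(a)$.

A closed triangulation has an even number of triangles, so both series are even in $a$. Put $U=a^2$. The first two rows of Theorem 1.3 follow with $x=t_3^2$ and $x=z^2$, respectively.

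### 6.2. Radial maps

The *radial map* of $M$ has a white vertex for each vertex of $M$, a black vertex for each face, and an edge for each corner. This is Tutte's bijection between maps and bicoloured quadrangulations. Edges of $M$ become quadrangles, and the face-width of $M$ is half the edge-width of its radial map.

The faces of $M$ are simple if and only if the radial map has no 2-cycle. In positive genus, $M$ is polyhedral if and only if, in addition, every 4-cycle of the radial map bounds a face (see [20, Chapter 5]). Equivalently, the radial map is 4-irreducible and has edge-width greater than 4.

Take bicoloured maps with weights $t_2$ and $t_4$, and put $a=t_4R^3$. Then $S=0$ and $W=\zeta-a\zeta^3$, so
$$H_2=R-a,\qquad H_4=Ra-2a^2.$$
The equation $H_2=1$ gives
$$R=1+a,\qquad t_4=\frac a{(1+a)^3},\qquad H_4=a(1-a),$$
and $t_2$ is rational in $a$ by (2.1). The last two rows of Theorem 1.3 follow with $U=a$, and with $x=t_4$ and $x=H_4$, respectively. $\square$

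## 7. Maps with simple faces and prescribed degrees

Face degrees of $M$ are degrees of black vertices in the radial map. Theorem 1.4 thus requires a version of Section 4 with weights on vertices.

### 7.1. Non-contractible cycles

Let $\mathcal G_{\mathcal A}(\mathbf t)$ be the series of maps of genus $g\geq1$, with the usual face weights, whose *radial map* has spectrum in $\mathcal A$.

**Proposition 7.1.** *Each $\partial_{t_j}\mathcal G_{\mathcal A}$ belongs to $\mathcal R$.*

**Proof.** Use bicoloured pieces with quadrangular faces, and give the weight $t_j$ to each inner black vertex of degree $j$. Add to the frame the number of corners at each black boundary vertex, and require this number to be at most $D$. Each size still has finitely many frames. Section 3 does not involve weights and is unchanged. Three points remain.

*The totals $P_{\mathsf f}$.* Draw the white diagonal in each quadrangle of a piece, erase the black vertices, and cap the boundary circles. We obtain an ordinary map, whose boundary faces have a marked corner at each former white boundary vertex. The numbers of edges between consecutive marked corners are the corner numbers recorded in the frame.

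Conversely, join a new black vertex to all the corners of each such boundary segment, and take the radial map inside the inner faces. This produces a piece exactly when the marked corners lie at distinct vertices. That condition depends only on the pattern formed by the boundary contours. So $P_{\mathsf f}$ is a polynomial in the usual fully simple series, and lies in $\mathcal R$.

*The linear system.* In (4.1), each black vertex of $\Gamma\setminus\partial\Sigma$ now contributes a factor $t_j$. Its degree $j$ is read from the frames of the pieces.

The matrix $L$ may now have a constant term $L(0)$. Let $\kappa$ be the total number of corners at black boundary vertices, which is a function of the frame. In a contribution to $L(0)$, all black vertices of $\Gamma$ lie on $\partial\Sigma$. So $\kappa$ is additive over the pieces. There are at least two pieces, and the smaller ones have $\kappa>0$. Thus $L(0)$ strictly decreases $\kappa$ and is nilpotent. The determinant $\det(1-L)$ still has constant term 1, and all $P_\tau$ lie in $\mathcal R$.

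*Closed maps.* The series $j\,\partial_{t_j}\mathcal G_{\mathcal A}$ counts radial maps with a marked edge whose black end is unweighted and has degree $j$. Slitting this edge gives a piece of perimeter 2. By Lemma 3.2 the series is a finite sum of series $P_\tau$. $\square$

### 7.2. Proof of Theorem 1.4

Apply Proposition 5.1 with $d=2$ to a radial map, and collapse each 2-gon of the irreducible map to an edge. We find that a radial map is obtained, in a unique way, from one without contractible 2-cycles, by replacing each edge with a planar quadrangulation of perimeter 2. The single edge is allowed as a replacement. The spectrum is unchanged.

By the correspondence in the proof of Proposition 7.1, the replacements with $b$ corners at their black boundary vertex are counted by $F_b$. A black vertex of degree $j$ therefore acquires the effective weight
$$\tilde t_j=\sum_{b_1,\ldots,b_j\geq0}t_{j+b_1+\cdots+b_j}\,F_{b_1}\cdots F_{b_j}.$$

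Let $\mathcal A$ impose radial edge-width at least $2k$. Since $k\geq2$, the radial map with no contractible 2-cycle has no 2-cycle at all. Hence
$$\mathcal G_{\mathcal A}(\mathbf t)=\mathcal S(\tilde{\mathbf t}),$$
where $\mathcal S$ counts maps with simple faces and face-width at least $k$.

We have $\tilde t_j=0$ for $j>D$. The change of variables $\mathbf t\mapsto\tilde{\mathbf t}$ is algebraic, with unitriangular linear part, so its inverse is algebraic. By Proposition 7.1 and the chain rule, all first derivatives of $\mathcal S$ are algebraic. $\square$

## 8. Example: tori without non-contractible loops

For $g=K=1$ the cuts can be listed by hand. Let $\mathcal F^{[1]}$ be the series of all maps on the torus.

**Proposition 8.1.** *For arbitrary face weights, the series of tori without non-contractible loops is*
$$\mathcal F^{[1]}-\frac12\ln\Big(1+\frac{H_{1,1}}{H_2}\Big)+\frac{H_4}{4H_2^2}-\frac{H_3^2}{6H_2^3}.$$

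**Proof.** Two loops in different non-trivial unoriented classes cross exactly once, at their common vertex. So the number $m$ of such classes is at most 3, and
$$\mathbf 1_{m=0}=1-m+\binom m2-\binom m3.$$

Mark an oriented class. Its loops are cyclically ordered around the torus. Two consecutive ones bound either a 2-gon or an annulus with disjoint boundaries, containing no other loop of the class. Let $u$ and $v$ be the series of these two kinds of regions. Linear sequences of regions give
$$H_2=\frac1{1-u},\qquad H_2+H_{1,1}=\frac1{1-u-v}.$$
A cyclic sequence forms a torus exactly when it contains an annulus. These sequences are counted by $\ln(H_2+H_{1,1})-\ln H_2$. Forgetting the orientation gives the second term.

If two or three classes are marked, all their loops are based at one vertex. Each class forms a bunch of parallel loops, counted by $H_2$. The complement of the bunches is one quadrangle or two triangles, in which no side has a parallel inner edge. Such a $j$-gon is counted by $H_j/H_2^j$. The two configurations have 4 and 6 automorphisms, respectively. This gives the last two terms. $\square$

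As a check, take quadrangulations with weight $t$ per face. The tables of [6] give
$$\mathcal F^{[1]}=\tfrac14t+\tfrac{15}8t^2+\cdots,\quad H_2=1+2t+9t^2+\cdots,\quad H_{1,1}=t+9t^2+\cdots,\quad H_4=t+10t^2+\cdots.$$
The formula yields $\frac18t^2+\cdots$. The term in $t$ cancels, as it must. The term in $t^2$ is the bipartite quadrangulation with two vertices, which has 8 automorphisms.
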